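\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bx}[2]{\langle #1,#2\rangle}

\title[Bruhat intervals in Pieri formulas]{Bruhat intervals in Pieri formulas of arbitrary weight and in mixed products of sorting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pons proved that the Pieri formula for double Grothendieck polynomials is an alternating sum over a Bruhat interval. We determine how far this property extends. The formula multiplies a Grothendieck polynomial by a particular monomial, and it also computes a particular mixed product $\hat\pi_u\pi_v$ in the $0$-Hecke algebra. We give a necessary and sufficient condition for obtaining an alternating sum over an interval, for every Laurent monomial and for every pair $(u,v)$. For monomials, every suitably normalized expansion with integer coefficients runs over the permutations lying between a permutation and an alternating sign matrix. For mixed products, we characterize by patterns the permutations $u$, the permutations $v$, and the parabolic subgroups that always give intervals.
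\end{abstract}

\maketitle

\section{Introduction}

Double Grothendieck polynomials represent the structure sheaves of Schubert varieties in the equivariant $K$-theory of the flag variety \cite{La,FL}. This ring is the quotient of $\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}]$ in which each symmetric function takes the same value on $x$ and on $y$. All our products are computed in it.

Let $s_i$ be the simple transpositions of $\Sn$, let $\ell$ be the length, and let $\omega$ be the longest permutation. The operators
\[
f\pi_i=\frac{x_if-x_{i+1}f^{s_i}}{x_i-x_{i+1}},\qquad \hat\pi_i=\pi_i-1
\]
satisfy the braid relations, so $\pi_v$ and $\hat\pi_v$ are defined for $v\in\Sn$. One sets
\[
G_\omega=\prod_{i+j\le n}(1-y_j/x_i),\qquad G_\mu=G_\omega\pi_{\omega\mu},\qquad \hat G_\mu=G_\omega\hat\pi_{\omega\mu}.
\]
We call \emph{interval sum} an expression
\[
\sum_{\sigma\le\mu\le\eta}(-1)^{\ell(\mu)-\ell(\sigma)}G_\mu ,
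\]
where $\sigma\le\eta$ in the Bruhat order. For $\sigma\in\Sn$ and $\lambda\in\mathbb Z^n$, put
\[
P_{\sigma,\lambda}=G_\sigma\prod_{i=1}^n\Big(\frac{y_{\sigma(i)}}{x_i}\Big)^{\lambda_i}.
\]

The Pieri formula is the case $\lambda=(1^k,0^{n-k})$. Lascoux \cite[Theorem 6.4]{La} showed that in this case $P_{\sigma,\lambda}=\hat G_\zeta\pi_{\zeta^{-1}\sigma}$, where $\zeta$ is the longest element of $\sigma(\mathfrak S_k\times\mathfrak S_{n-k})$. Lenart and Postnikov \cite{LP} expanded the product along chains of the Bruhat order. Pons \cite[Theorem 1.3]{Po} then identified the set of its terms.

\begin{Theorem}[Pons]\label{thm:pons}
If $\lambda=(1^k,0^{n-k})$, then $P_{\sigma,\lambda}$ is an interval sum.
\end{Theorem}

She also observed that Lascoux's mixed product need not be an interval sum for other parabolic subgroups \cite[Section 6]{Po}. Chain formulas are known for general weights \cite{LP,LSh}, and her lemma on parabolic cosets holds in all Coxeter groups \cite{OR,Ma}. These results do not say when the set of terms has a greatest element. We answer that question for both forms of Theorem~\ref{thm:pons}. In the first, the weight is arbitrary and need not be dominant.

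\begin{Theorem}\label{thm:weight}
Let $\sigma\in\Sn$ and $\lambda\in\mathbb Z^n$. The coefficients of $P_{\sigma,\lambda}$ in the basis $(G_\mu)$ are all integers if and only if
\begin{equation}\label{eq:adm}
\lambda_a-\lambda_b\in\{0,1\}
\end{equation}
for every transposition $\tau_{ab}$, $a<b$, such that $\ell(\sigma\tau_{ab})=\ell(\sigma)+1$. In that case
\[
P_{\sigma,\lambda}=\sum_{\mu\in\Sn,\ \sigma\le\mu\le H}(-1)^{\ell(\mu)-\ell(\sigma)}G_\mu
\]
for an explicit alternating sign matrix $H$. This is an interval sum if and only if $H$ is a permutation matrix. It is always one if $\lambda$ takes at most two values, or if $\sigma$ avoids the pattern $14325$.
\end{Theorem}

In particular, the set $\{1,\dots,k\}$ in Theorem~\ref{thm:pons} can be replaced by a set $I$ exactly when $I$ is an order ideal for the relation ``$a<b$ and $\sigma(a)<\sigma(b)$''.

The second form concerns all products $\hat G_\zeta\pi_v=G_\omega\hat\pi_{\omega\zeta}\pi_v$. An occurrence of $2\text-41\text-3$ in a permutation is an occurrence of $2413$ whose two middle letters are adjacent. We call a letter \emph{critical} if it is both the third letter of an occurrence of $3124$ or $3214$, and the second letter of an occurrence of $1342$ or $1432$.

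\begin{Theorem}\label{thm:mixed}\leavevmode
\begin{enumerate}
\item[(a)] Fix $\zeta\in\Sn$. Then $\hat G_\zeta\pi_v$ is zero or an interval sum for all $v\in\Sn$ if and only if $\zeta$ avoids $2\text-41\text-3$ and has no critical letter.
\item[(b)] Fix $v\in\Sn$. Then $\hat G_\zeta\pi_v$ is zero or an interval sum for all $\zeta\in\Sn$ if and only if $v$ avoids $1324$ and $21354$.
\item[(c)] Fix a parabolic subgroup $W=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_r}$, and let $\zeta$ denote the longest element of $\sigma W$. Then $\hat G_\zeta\pi_{\zeta^{-1}\sigma}$ is an interval sum for all $\sigma\in\Sn$ if and only if $r\le2$, or $n_2=\dots=n_r=1$, or $n_1=\dots=n_{r-1}=1$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{thm:pons} is the case of (a) where $\zeta$ has no ascent outside $k$ and $v\in\mathfrak S_k\times\mathfrak S_{n-k}$.

Both theorems come from one criterion, Theorem~\ref{thm:crit}. Given any set of successors of $\sigma$, it decides whether the permutations above $\sigma$ and above none of these successors form an interval, and it computes the top of that interval in polynomial time. It therefore settles each individual pair $(\zeta,v)$ as well.

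Section~\ref{sec:back} collects the known facts that we use. In Section~\ref{sec:exp} we write both kinds of products as sums over such sets. The criterion is proved in Section~\ref{sec:int}. We apply it to weights in Section~\ref{sec:weight} and to mixed products in Section~\ref{sec:mixed}.

\section{Background}\label{sec:back}

\subsection{Bruhat order and rank functions}

A \emph{cell} is a pair $(p,q)\in\{0,\dots,n\}^2$. The rank function of $\mu\in\Sn$ is $r_\mu(p,q)=\#\{a\le p:\mu(a)\le q\}$, and $\mu\le\nu$ if and only if $r_\mu\ge r_\nu$ \cite{BB}. A pointwise minimum of rank functions is the corner sum function $r_H$ of an alternating sign matrix $H$, and $\mu\le H$ means $r_\mu\ge r_H$ \cite{LS}. When $\sigma$ is fixed, we put
\[
d_\mu=r_\sigma-r_\mu .
\]

We draw the position $a$ as the \emph{point} $(a,\sigma(a))$, and the cell $(p,q)$ at $(p+\frac12,q+\frac12)$. The directions NW, NE, SW, SE refer to this drawing and are strict. We write $a\nearrow b$ if $b$ is NE of $a$. This is a partial order on the points, whose closed intervals we denote by $\bx ab$. Its \emph{covers} are the pairs $(a,b)$ for which $\sigma\tau_{ab}$ is a successor of $\sigma$. If $a\nearrow b$, then $d_{\sigma\tau_{ab}}$ is the indicator function of
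\[
R(a,b)=\{(p,q): a\le p<b,\ \sigma(a)\le q<\sigma(b)\}.
\]
So for $\mu\ge\sigma$, we have $\sigma\tau_{ab}\le\mu$ if and only if $d_\mu>0$ on $R(a,b)$. A cover with this property is an \emph{atom} of $[\sigma,\mu]$.

Two symmetries of the drawing preserve the Bruhat order: the \emph{half-turn} $\mu\mapsto\omega\mu\omega$ and the \emph{diagonal reflection} $\mu\mapsto\mu^{-1}$. We also use the following facts.

\begin{enumerate}
\item[(B1)] If $s$ is simple, $\alpha s>\alpha$ and $\mu s<\mu$, then the conditions $\alpha\le\mu$, $\alpha\le\mu s$ and $\alpha s\le\mu$ are equivalent \cite[Proposition 2.2.7]{BB}.
\item[(B2)] Label each step $\mu\lessdot\mu\tau$ by $\tau$, and fix a reflection order on the transpositions. Every Bruhat interval has a unique maximal chain with increasing labels, and this chain is lexicographically first. The reverse of a reflection order is a reflection order, and the inversion set of any permutation is an initial segment of one \cite{Dy}.
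\item[(B3)] A nonempty intersection of a Bruhat interval with a left or right parabolic coset is a Bruhat interval \cite[Theorem 3.1]{Ma}.
\end{enumerate}

\subsection{Sorting operators and Schubert varieties}

We recall from \cite{La} and \cite[Section 2.2]{Po} that
\begin{equation}\label{eq:sort}
G_\mu=\sum_{\nu\ge\mu}\hat G_\nu,\qquad
\hat G_\mu\pi_i=\begin{cases}\hat G_\mu+\hat G_{\mu s_i}&\text{if }\mu s_i<\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $X^\mu$ be the Schubert variety of codimension $\ell(\mu)$ whose structure sheaf has class $G_\mu$. Restriction to the fixed point $\nu$ is the substitution $x_i\mapsto y_{\nu(i)}$, and $G_\mu|_\nu\ne0$ if and only if $\mu\le\nu$. The line bundle $\mathcal O(-X^{s_k})$ has class $1-G_{s_k}=y_1\cdots y_k/(x_1\cdots x_k)$. We need three classical results.

\begin{enumerate}
\item[(S1)] Schubert varieties are normal, and the scheme-theoretic intersection of two reduced unions of varieties $X^\mu$ is reduced \cite{BK}.
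\item[(S2)] The Pl\"ucker coordinate indexed by $\{\sigma(1),\dots,\sigma(k)\}$ is a torus eigensection of $\mathcal O(X^{s_k})$. Its divisor on $X^\sigma$ is the sum of the $X^{\sigma\tau_{ab}}$ over the covers with $a\le k<b$ (Chevalley's formula, see \cite[Section 1.4]{Br}).
\item[(S3)] The open cell of $X^\sigma$ meets the opposite Schubert cell through the fixed point $\mu$ if and only if $\sigma\le\mu$ \cite{De}.
\end{enumerate}

\section{Sums with prescribed atoms}\label{sec:exp}

\begin{Definition}
Let $A$ be a set of covers of $\sigma$. We call them \emph{free}. The other covers are \emph{locked}, and form the set $\bar A$. We denote by $\E(\sigma,A)$ the set of $\mu\ge\sigma$ such that all atoms of $[\sigma,\mu]$ belong to $A$, and we put
\[
E(\sigma,A)=\sum_{\mu\in\E(\sigma,A)}(-1)^{\ell(\mu)-\ell(\sigma)}G_\mu .
\]
\end{Definition}

The next two propositions extend \cite[Propositions 3.2 and 6.3]{Po}.

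\begin{Proposition}\label{prop:weight}
The coefficients of $P_{\sigma,\lambda}$ are integers if and only if \eqref{eq:adm} holds. In that case $P_{\sigma,\lambda}=E(\sigma,A)$, where $(a,b)$ is free when $\lambda_a>\lambda_b$.
\end{Proposition}

\begin{Proposition}\label{prop:mixed}
Let $\sigma=\zeta v$. If $\ell(\sigma)=\ell(\zeta)-\ell(v)$, then $\hat G_\zeta\pi_v=E(\sigma,A)$, where $(a,b)$ is free when $v(a)<v(b)$. Otherwise $\hat G_\zeta\pi_v=0$.
\end{Proposition}

As in \cite{Po}, we first expand in the basis $(\hat G_\mu)$. The change of basis is a consequence of Dyer's theorem (B2), written with the Bruhat operators of \cite{BFP}. Closely related uses of (B2) appear in \cite{LSh,LLS}.

\begin{Lemma}\label{lem:dual}
Let $\prec$ be a total order on the positions, and let $A$ be the set of covers $(a,b)$ with $a\prec b$. Then $E(\sigma,A)=\sum_{\mu\in\E(\sigma,\bar A)}\hat G_\mu$.
\end{Lemma}

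\begin{proof}
Choose a reflection order $\tau_1,\dots,\tau_N$ in which $\tau_1,\dots,\tau_m$ are the $\tau_{ab}$ with $a<b$ and $b\prec a$. Let $G_\mu B_i=G_{\mu\tau_i}$ if $\mu\lessdot\mu\tau_i$, and $G_\mu B_i=0$ otherwise. Then $B_i^2=0$. Put
\[
C=(1+B_N)\cdots(1+B_{m+1}),\qquad D=(1+B_m)\cdots(1+B_1).
\]
By (B2) we have $G_\mu CD=\sum_{\nu\ge\mu}G_\nu$, so $\hat G_\mu=G_\mu(CD)^{-1}$. The decreasing chain of $[\sigma,\mu]$ starts with the greatest atom. Hence $G_\sigma D$ is the sum of the $G_\mu$ over $\E(\sigma,\bar A)$, and
\[
\sum_{\mu\in\E(\sigma,\bar A)}\hat G_\mu=G_\sigma D(CD)^{-1}=G_\sigma(1-B_{m+1})\cdots(1-B_N).
\]
The increasing chain starts with the least atom, so this equals $E(\sigma,A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Assume \eqref{eq:adm}. Multiply the sections of (S2), raised to the powers $\lambda_k-\lambda_{k+1}$. This gives a rational eigensection on $X^\sigma$ of the bundle $\mathcal L=\mathcal O(\sum_k(\lambda_k-\lambda_{k+1})X^{s_k})$, with divisor $D=\sum_{(a,b)\in A}X^{\sigma\tau_{ab}}$. By normality, the ideal sheaf $\mathcal I$ of the reduced subscheme $D\subset X^\sigma$ is $\mathcal L^{-1}|_{X^\sigma}$, up to a character. So $[\mathcal I]$ is $P_{\sigma,\lambda}$ times a monomial in $y$. Restriction to the fixed point $\sigma\notin D$ shows that this monomial is $1$.

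On the other hand, $[\mathcal O_D]=\sum_{X^\mu\subset D}\hat G_\mu$ for every reduced union $D$ of Schubert varieties (compare \cite{Kn}). For one variety this is \eqref{eq:sort}. The general case follows by induction from (S1) and
$[\mathcal O_{D_1\cup D_2}]=[\mathcal O_{D_1}]+[\mathcal O_{D_2}]-[\mathcal O_{D_1\cap D_2}]$.
Thus $[\mathcal I]$ is the sum of the $\hat G_\mu$ over $\E(\sigma,\bar A)$. We conclude by Lemma~\ref{lem:dual}, ordering the positions by decreasing $\lambda_a$ and breaking ties by decreasing $a$.

Now let $\lambda$ be arbitrary, and write $P_{\sigma,\lambda}=\sum c_\mu G_\mu$. By restriction to fixed points, $c_\mu=0$ unless $\mu\ge\sigma$, and $c_\sigma=1$. For a cover $(a,b)$, put $\nu=\sigma\tau_{ab}$ and $\beta=y_{\sigma(a)}/y_{\sigma(b)}$. Then $c_\nu G_\nu|_\nu=(\beta^{\lambda_a-\lambda_b}-1)G_\sigma|_\nu$. The weight $(1^a,0^{n-a})$ gives $c_\nu=-1$ by the first part. Hence in general
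\begin{equation}\label{eq:coef}
c_\nu=\frac{1-\beta^{\lambda_a-\lambda_b}}{\beta-1},
\end{equation}
which is an integer only if $\lambda_a-\lambda_b\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
By Lemma~\ref{lem:dual} we may replace $E(\sigma,A)$ by $\sum_{\mu\in N}\hat G_\mu$, where $N=\E(\sigma,\bar A)$. We use induction on $\ell(v)$. For $v=1$ we have $N=\{\zeta\}$. Let $s=s_i$ with $v(i)<v(i+1)$. If the length condition fails for $v$, then it fails for $vs$ and both products vanish. So assume that it holds for $v$.

If $\sigma s>\sigma$, the cover $(i,i+1)$ is free. By (B1), no element of $N$ has a descent at $i$. Hence $\hat G_\zeta\pi_{vs}=0$ by \eqref{eq:sort}.

Suppose that $\rho=\sigma s<\sigma$, and let $N'$ be the set attached to $vs$. By \eqref{eq:sort} it suffices to prove that, for $\mu s<\mu$, the conditions $\mu\in N$, $\mu\in N'$ and $\mu s\in N'$ are equivalent. The cover $(i,i+1)$ of $\rho$ is locked. By (B1), the other successors $\alpha$ of $\rho$ have an ascent at $i$. The map $\alpha\mapsto\alpha s$ sends them bijectively to the successors of $\sigma$ with a descent at $i$, and it preserves free and locked covers. So (B1) gives
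\[
\mu\in N\ \Longrightarrow\ \mu\in N'\iff\mu s\in N'.
\]

Conversely let $\mu\in N'$. The same bijection shows that an atom $(a,b)$ of $[\sigma,\mu]$ is locked if $\sigma\tau_{ab}$ has a descent at $i$. Any other atom is either $(i+1,b)$ with $\sigma(b)>\sigma(i)$, or $(a,i)$ with $\sigma(a)<\sigma(i+1)$. In the first case $(i,b)$ is a cover, $\sigma\tau_{ib}$ has a descent at $i$, and $\sigma\tau_{ib}\le\sigma\tau_{i+1,b}\,s\le\mu$. Therefore $v(b)<v(i)<v(i+1)$, and $(i+1,b)$ is locked. In the second case the cover $(a,i+1)$ gives $v(a)>v(i+1)>v(i)$ in the same way. Thus $\mu\in N$.
\end{proof}

\section{Interval structure of $\E(\sigma,A)$}\label{sec:int}

In this section $A$ is any set of covers of $\sigma$, and $\E=\E(\sigma,A)$. By definition, $\mu\in\E$ implies $[\sigma,\mu]\subset\E$. So $\E$ is an interval if and only if it has a greatest element.

A cell is \emph{closed} if $d_\mu$ vanishes there for all $\mu\in\E$, and \emph{open} otherwise. Cells with a coordinate equal to $0$ or $n$ are closed. We first show how to read the closed cells from the drawing.

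\subsection{Lenses}

A \emph{triple} $(a,b,q)$ consists of points $a\nearrow b$ and a level $q$ with $\sigma(a)\le q<\sigma(b)$. A point $c\in\bx ab$ is \emph{low} if $\sigma(c)\le q$, and \emph{high} otherwise. The \emph{low chain} consists of the low points with no low point to their NW. The \emph{high chain} consists of the high points with no high point to their SE.

\begin{Definition}
The \emph{lens} $\Lambda(a,b,q)$ is the set of cells of $R(a,b)$ that are neither SE of a low point nor NW of a high point. The triple is \emph{open} if its lens contains the rectangle of no locked cover, and \emph{closed} otherwise.
\end{Definition}

Write the two chains from left to right as $a=c_0,\dots,c_r$ and $e_0,\dots,e_s=b$. In the cyclic list $c_0,\dots,c_r,e_s,\dots,e_0$, give each position the value of its predecessor. Each value on the low chain moves one step to the right, and each value on the high chain moves one step to the left. So for the resulting permutation $\mu$, the function $d_\mu$ is the indicator function of $\Lambda(a,b,q)$. The triple is open exactly when $\mu\in\E$.

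\begin{Proposition}\label{prop:open}
The cell $(p,q)$ is open if and only if there is an open triple $(a,b,q)$ with $a\le p<b$.
\end{Proposition}

The proof uses coordinates on a Schubert cell. Let $U$ be the group of complex $n\times n$ matrices $g$ with diagonal entries $1$, and with $g_{ba}=0$ for $b\neq a$ unless $a\nearrow b$. Let $V_q$ be the span of the columns $a$ of $g$ with $\sigma(a)\le q$. Define $\nu(g)\in\Sn$ by
\[
r_{\nu(g)}(p,q)=\dim(V_q\cap\mathbb C^p).
\]
The flags $V_\bullet$ form an orbit of the lower triangular group. By (S3), the values of $\nu$ on $U$ are exactly the permutations $\mu\ge\sigma$.

The space $V_q$ has a unique basis of the form
\[
\varepsilon_a+\sum_{\sigma(b)>q}\xi^q_{ba}\,\varepsilon_b\qquad(\sigma(a)\le q),
\]
where $(\varepsilon_a)$ is the standard basis. By column reduction, $\xi^q_{ba}=0$ unless $a\nearrow b$, and $\xi^q_{ba}-g_{ba}$ is a polynomial in the $g_{b'a'}$ with $0<b'-a'<b-a$. In this basis one reads
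\begin{equation}\label{eq:rank}
d_{\nu(g)}(p,q)=\operatorname{rank}\,(\xi^q_{ba})_{a\le p<b}.
\end{equation}
For $\sigma(a)\le q'<q<\sigma(b)$, the inclusion $V_{q'}\subset V_q$ gives
\begin{equation}\label{eq:levels}
\xi^{q'}_{ba}=\xi^q_{ba}+\sum_{\substack{a\nearrow c\nearrow b\\ q'<\sigma(c)\le q}}\xi^q_{bc}\,\xi^{q'}_{ca}.
\end{equation}

\begin{Lemma}\label{lem:key}
If $\nu(g)\in\E$ and $\xi^q_{ba}\ne0$, then the triple $(a,b,q)$ is open.
\end{Lemma}

\begin{proof}
It suffices to show that $d_{\nu(g)}>0$ on the lens. Suppose that it vanishes at $(p,q')\in\Lambda(a,b,q)$. By \eqref{eq:rank} we have $\xi^{q'}_{ba}=0$, so $q'\neq q$. If $q'<q$, each point $c$ in \eqref{eq:levels} is low and lies above the cell. Hence $c>p$ and $\xi^{q'}_{ca}=0$. If $q'>q$, we use \eqref{eq:levels} with the levels exchanged. Each $c$ is then high and lies below the cell, so $c\le p$ and $\xi^{q'}_{bc}=0$. Both cases give $\xi^q_{ba}=0$, a contradiction.
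\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
The lens of $(a,b,q)$ contains all the cells $(p,q)$ with $a\le p<b$, which gives one implication. Conversely, let $\mu=\nu(g)\in\E$ with $d_\mu(p,q)>0$, and apply \eqref{eq:rank} and Lemma~\ref{lem:key}.
\end{proof}

The \emph{upper path} from $a$ to $b$ consists of the points of $\bx ab$ with no point of $\bx ab$ to their NW. The \emph{lower path} is defined with SE in place of NW. Both are chains of covers, and we call such a chain free if all its covers are free. We say that $a$ \emph{reaches} $b$ if the upper path from $a$ to $b$ is free. Every point reaches itself.

\begin{Lemma}\label{lem:paths}
Let $(a,b,q)$ be an open triple.
\begin{enumerate}
\item[(i)] If $c$ is on the low chain, $e$ is on the high chain and $c<e$, then $(c,e,q)$ is open.
\item[(ii)] If $b$ is the only high point, then $a$ reaches $b$. If $a$ is the only low point, then the lower path from $a$ to $b$ is free.
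\item[(iii)] There is a free chain of covers from $a$ to each point of the two chains, and in particular to $b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If a cell of $R(c,e)$ is SE of a low point, that point is higher than $c$. It is then to the right of $c$, and so belongs to $\bx ce$. The same holds for high points. Thus $\Lambda(c,e,q)\subset\Lambda(a,b,q)$, which proves (i).

Two consecutive points of either chain form a cover whose rectangle lies in the lens, so this cover is free. If $b$ is the only high point, the upper path is the low chain followed by $b$, and its last cover is free by (i). With the half-turn, this proves (ii). For (iii), note that $a$ reaches the lowest high point by (i) and (ii), and that the high chain starts at this point.
\end{proof}

\subsection{The criterion}

For $0\le p\le n$ we define a directed graph on $\{0,\dots,n\}$, with two arcs for each pair $s<t$.
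\begin{itemize}
\item The arc $s\to t$ has length $\#\{a: p'<a\le p,\ s<\sigma(a)\le t\}$, where $p'\le p$ is greatest such that $(p',t)$ is closed.
\item The arc $t\to s$ has length $\#\{a: p<a\le p'',\ s<\sigma(a)\le t\}$, where $p''\ge p$ is least such that $(p'',s)$ is closed.
\end{itemize}
Let $\delta(p,q)$ be the distance from $0$ to $q$ in this graph. We say that $(\sigma,A)$ is \emph{separated} if the rectangle of every locked cover contains a closed cell.

\begin{Theorem}\label{thm:crit}
The function $r_\sigma-\delta$ is the corner sum function of an alternating sign matrix $H$.
\begin{enumerate}
\item[(a)] We have $\E=\{\mu\in\Sn:\sigma\le\mu\le H\}$ if and only if $(\sigma,A)$ is separated.
\item[(b)] The set $\E$ is a Bruhat interval if and only if $(\sigma,A)$ is separated and $H$ is the matrix of a permutation $\eta$. In that case $\E=[\sigma,\eta]$.
\end{enumerate}
\end{Theorem}

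There are fewer than $n^3$ triples. So by Proposition~\ref{prop:open}, these conditions can be tested in time polynomial in $n$.

\begin{proof}
Let $\mathfrak F\supset\E$ be the set of $\mu\ge\sigma$ such that $d_\mu$ vanishes on all closed cells. We claim that
\begin{equation}\label{eq:max}
\delta(p,q)=\max_{\mu\in\mathfrak F}d_\mu(p,q).
\end{equation}
For $p_1\le p_2$ and $s<t$, the quantity
\[
d_\mu(p_2,t)-d_\mu(p_2,s)-d_\mu(p_1,t)+d_\mu(p_1,s)
\]
is the number of points of $\sigma$ in $(p_1,p_2]\times(s,t]$ minus the number of points of $\mu$ there. Let $\mu\in\mathfrak F$, and take $(p_1,p_2)=(p',p)$ or $(p,p'')$. We see that $d_\mu(p,\cdot)$ increases along an arc by at most the length of that arc. Hence $d_\mu\le\delta$.

Now fix $p$ and put $f=\delta(p,\cdot)$. We construct $\mu\in\mathfrak F$ with $d_\mu(p,\cdot)=f$, by a greedy rule similar to that of \cite[Lemma 3.4]{Po}. We have $f\ge0$ and $f(0)=f(n)=0$. The arcs between $q-1$ and $q$ show that $r_\sigma(p,\cdot)-f$ increases by $0$ or $1$ at each step. So it equals $q\mapsto\#(S\cap(0,q])$ for a set $S$ of size $p$. For every closed cell $(p',t)$ with $p'\le p$, the arc $s\to t$ gives
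\begin{equation}\label{eq:hall}
\#(S\cap(s,t])\ge\#\{a\le p': s<\sigma(a)\le t\}.
\end{equation}

For $a=1,\dots,p$ in turn, let $\mu(a)$ be the least unused element of $S$ that is at least $\sigma(a)$. Let $(p',t)$ be closed, with $a\le p'\le p$ and $\sigma(a)\le t$. Suppose that no unused element lies in $[\sigma(a),t]$ at step $a$. Let $s$ be the greatest unused element below $\sigma(a)$, or $0$ if there is none. Then every element of $S\cap(s,t]$ has been given to a position $a'<a$ with $s<\sigma(a')\le t$. Together with $a$, these positions contradict \eqref{eq:hall}.

The case $(p',t)=(p,n)$ shows that the rule never fails. For all $p'\le p$ and all $t$ we have
\[
d_\mu(p',t)=\#\{a\le p':\sigma(a)\le t<\mu(a)\}.
\]
This is nonnegative, and we have just seen that it vanishes on closed cells. The half-turn of this construction places the complement of $S$ in the positions after $p$, with the same conclusions for the cells on the right. This proves \eqref{eq:max}.

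By \eqref{eq:max}, $r_\sigma-\delta$ is a minimum of rank functions, and $\mathfrak F$ is the set of permutations between $\sigma$ and $H$. If $(\sigma,A)$ is separated, no element of $\mathfrak F$ has a locked atom, so $\mathfrak F=\E$. If a locked rectangle $R(a,b)$ has no closed cell, then $\sigma\tau_{ab}\in\mathfrak F\setminus\E$. This proves (a), and the sufficiency in (b).

Finally, if $\E=[\sigma,\eta]$, the closed cells are the zeros of $d_\eta$. Since $[\sigma,\eta]$ has no locked atom, $(\sigma,A)$ is separated. Then $\mathfrak F=\E$, and $\delta=d_\eta$ by \eqref{eq:max}.
\end{proof}

\subsection{Conflicts}

For families of permutations it is convenient to have a local condition that forces $H$ to be a permutation matrix.

\begin{Definition}
A \emph{conflict} consists of points $a\nearrow c\nearrow b$ and levels with $\sigma(a)\le q'<\sigma(c)\le q<\sigma(b)$, such that
\begin{enumerate}
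\item the triples $(a,b,q')$ and $(a,b,q)$ are closed,
\item the triples $(a,c,q')$, $(c,b,q)$, and $(a,b,m)$ for $q'<m<q$, are open.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:smooth}
If $(\sigma,A)$ is separated and has no conflict, then $\E$ is an interval.
\end{Proposition}

\begin{proof}
Let $Y\subset U$ be defined by the equations $\xi^q_{ba}=0$ for all closed triples. By Lemma~\ref{lem:key}, $\nu(g)\in\E$ implies $g\in Y$. Conversely, if $g\in Y$, then $d_{\nu(g)}$ vanishes on closed cells by \eqref{eq:rank} and Proposition~\ref{prop:open}. So $\nu(g)\in\E$ by separation. Hence $\nu(Y)=\E$.

We impose the equations in order of increasing $b-a$. Let $q'<q$ be two consecutive levels among those at which the pair $(a,b)$ gives a closed triple. As there is no conflict, each product in \eqref{eq:levels} has a factor that has already been set to zero. So all the equations attached to $(a,b)$, if there are any, are equivalent to a single one. It expresses $g_{ba}$ as a polynomial in earlier entries. Thus $Y$ is an affine space, and in particular it is irreducible. A general $g\in Y$ maximizes all the ranks \eqref{eq:rank} at once, and $\nu(g)$ is the greatest element of $\E$.
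\end{proof}

\begin{Lemma}\label{lem:conflict}
Given a conflict, there is a locked cover $(j,h)$ in $\bx ab$ such that
\begin{enumerate}
\item[(i)] $j$ is NW of $c$, or $j\nearrow c$ and $j$ reaches $c$,
\item[(ii)] $h$ is NW of $c$, or $c\nearrow h$ and there is a free chain from $c$ to $h$.
\end{enumerate}
In particular $\sigma$ contains the pattern $14325$.
\end{Lemma}

\begin{proof}
Take a locked cover $(j,h)$ with $R(j,h)\subset\Lambda(a,b,q)$. The corner cells $(j,\sigma(j))$ and $(h-1,\sigma(h)-1)$ lie in the lens. So each of $j$ and $h$ is on the low chain or on the high chain, and neither is SE of $c$. If $j\ge c$, then
\[
R(j,h)\subset R(c,b)\cap\Lambda(a,b,q)\subset\Lambda(c,b,q),
\]
which is impossible. So $j<c$. If $j$ is NW of $c$, then $\sigma(h)>\sigma(c)$.

Suppose that $j\nearrow c$, and put $m=\sigma(c)-1$. One of the triples $(a,b,m)$ and $(a,c,m)$ is open. In both, $j$ is on the low chain and $c$ is on the high chain. By Lemma~\ref{lem:paths}, $j$ reaches $c$. If we had $\sigma(h)\le\sigma(c)$, then $h$ would be on the upper path from $j$ to $c$, and $(j,h)$ would be free. So again $\sigma(h)>\sigma(c)$.

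We have proved (i). If $h$ is not NW of $c$, it lies on one of the two chains of $(c,b,q)$, and Lemma~\ref{lem:paths}(iii) gives (ii).

Since $(j,h)$ is a cover, one of $j$ and $h$ is NW of $c$. The half-turn preserves conflicts, so $\bx ab$ also has a point SE of $c$. With $a$, $c$ and $b$, these two points form the pattern $14325$.
\end{proof}

\section{The Pieri formula for other weights}\label{sec:weight}

By Proposition~\ref{prop:weight} and Theorem~\ref{thm:crit}, the main point left in Theorem~\ref{thm:weight} is the following.

\begin{Proposition}\label{prop:sep}
Assume \eqref{eq:adm}, and let $(a,b)$ be free when $\lambda_a>\lambda_b$. Then $(\sigma,A)$ is separated.
\end{Proposition}

\begin{proof}
Let $(j,i)$ be a locked cover, and put $m=\lambda_j=\lambda_i$. Let $t$ be the highest point with $\sigma(t)<\sigma(i)$ that $j$ reaches. Let $t'$ be the rightmost point with $t'<i$ such that the lower path from $j$ to $t'$ is free. Both may equal $j$. We prove that the cell $z=(p,q)=(t',\sigma(t))$ of $R(j,i)$ is closed.

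Suppose that $(a,b,q)$ is open, with $a\le p<b$. By Lemma~\ref{lem:paths}(i), we may replace $a$ by the highest low point to the left of $z$, and $b$ by the lowest high point to its right. Then $a$ is the only point of $\bx ab$ that is SW of $z$, and $b$ is the only one that is NE of $z$. The other low points are SE of $z$, and the other high points are NW of $z$. The whole situation, including the lens, is now symmetric under the diagonal reflection, which exchanges the roles of $t$ and $t'$.

We first claim that $\lambda_a=m$, that all points after $j$ on the upper path to $t$ are higher than $a$, and that all points after $j$ on the lower path to $t'$ are to the right of $a$. This is clear if $a=j$. We cannot have $a\nearrow j$, by the choice of $a$, nor $j\nearrow a$, since $(j,i)$ is a cover. By symmetry we may assume that $a$ is NW of $j$. The third assertion is then clear.

Let $c$ be the leftmost point of $\bx jt$ that is higher than $a$. It lies on the upper path, so $\lambda_c\le m-1$. A point $e$ with $a\nearrow e\nearrow c$ would contradict the choice of $a$ if $e<j$, and the choice of $c$ if $e>j$. So $(a,c)$ is a cover. As $a\nearrow i$, we get
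\[
m\le\lambda_a\le\lambda_c+1\le m.
\]
Hence $\lambda_a=m$, and $c$ comes directly after $j$ on the path. The claim follows.

By Lemma~\ref{lem:paths}(iii) we have $\lambda_b<m$, so $b\ne i$. As above, neither $i\nearrow b$ nor $b\nearrow i$ is possible. Using the symmetry afresh, we may assume that $b$ is SE of $i$. All points of $\bx jb$ other than $j$ are then to the right of $i$, because $(j,i)$ is a cover. By the choice of $b$, it is the only one of them above level $q$. So the upper path from $j$ to $b$ follows the upper path from $j$ to $t$ as far as some point $w$, and then goes to $b$.

If $w=j$, the cover $(w,b)$ is free because $\lambda_b<m$. Otherwise $w\in\bx ab$ by the claim. A low point of $\bx ab$ lying NW of $w$ would be SE of $z$, and hence in $\bx jb$, which is impossible. So $w$ is on the low chain of $(a,b,q)$, and $(w,b)$ is free by Lemma~\ref{lem:paths}(i). In both cases $j$ reaches $b$. Since $\sigma(t)<\sigma(b)<\sigma(i)$, this contradicts the choice of $t$.
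\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
All assertions but the last follow from Propositions~\ref{prop:weight} and~\ref{prop:sep} and Theorem~\ref{thm:crit}. A conflict gives $\lambda_a>\lambda_c>\lambda_b$ by Lemma~\ref{lem:paths}(iii), and a pattern $14325$ by Lemma~\ref{lem:conflict}. So the last assertion follows from Proposition~\ref{prop:smooth}.
\end{proof}

For example, take $\sigma=32154$ and $\lambda=(1,0,1,0,0)$. The locked covers are $(2,4)$ and $(2,5)$, and both rectangles contain the closed cell $(2,2)$. We obtain
\[
G_{32154}\,\frac{y_3y_1}{x_1x_3}=\sum_{32154\le\mu\le52431}(-1)^{\ell(\mu)}G_\mu .
\]

Alternating sign matrices are needed once $\lambda$ takes three values. Take $\sigma=1564237$ and $\lambda=(2,1,1,1,1,1,0)$. The terms are the $\mu\ge\sigma$ with $\mu(1),\mu(2)\le5$ and $\mu(6),\mu(7)\ge3$. They include $4561237$ and $1567234$. A term above both would have the letter $4$ among its first two letters and also among its last two.

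When \eqref{eq:adm} fails, one can still ask whether the set of terms of $P_{\sigma,\lambda}$ is an interval. We do not have a criterion for an individual pair $(\sigma,\lambda)$. For dominant weights, however, the answer is almost never positive for all $\sigma$.

\begin{Proposition}
Let $\lambda_1\ge\dots\ge\lambda_n$. The terms of $P_{\sigma,\lambda}$ form an interval for every $\sigma$ if and only if $\lambda_1-\lambda_n\le1$ or $\lambda$ is strictly decreasing.
\end{Proposition}

\begin{proof}
Up to a monomial in $y$, we obtain $P_{\sigma,\lambda}$ by applying the Pieri formula $\lambda_k-\lambda_{k+1}$ times for each $k$, in any order. Signs depend only on lengths, so nothing cancels. The case $\lambda_1-\lambda_n\le 1$ is trivial or is Theorem~\ref{thm:pons}.

Let $\lambda$ be strictly decreasing and let $\mu\ge\sigma$. Take the increasing chain of $[\sigma,\mu]$ for the reverse of the lexicographic order on transpositions, which is a reflection order. Its steps $\tau_{kb}$ with a given $k$ form a segment, from $\alpha$ to $\alpha'$ say. These two permutations agree before position $k$, so by (B2) all atoms of $[\alpha,\alpha']$ have the form $(k,b)$. Hence $\alpha'$ is a term of the $k$-th Pieri formula for $\alpha$. It follows that the set of terms is $[\sigma,\omega]$.

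Now suppose that $\lambda_i=\lambda_{i+1}$ and $\lambda_1-\lambda_n\ge2$. By \eqref{eq:coef}, $\sigma s_i$ is not a term when $\sigma s_i>\sigma$. If $\lambda_1>\lambda_i>\lambda_n$, put the letters $2,1,4,3$ in positions $1,i,i+1,n$ of $\sigma$. Then $\sigma\tau_{1,i+1}$ and $\sigma\tau_{in}$ are terms, and any permutation above both is above $\sigma s_i$. Otherwise, up to the half-turn, $\lambda_1\ge\lambda_i+2$. Put $1,2,3$ in positions $1,i,i+1$. Then $\sigma\tau_{1i}\tau_{1,i+1}$ is a term above $\sigma s_i$.
\end{proof}

\section{Mixed products and parabolic subgroups}\label{sec:mixed}

Let $\sigma=\zeta v$ with $\ell(\sigma)=\ell(\zeta)-\ell(v)$, and let $A$ be as in Proposition~\ref{prop:mixed}. Write $a\prec b$ for $v(a)<v(b)$. The word $\zeta$ lists the values $\sigma(a)$ in the order $\prec$. The length condition says that $\sigma$ and $v$ have no common inversion, that is,
\begin{equation}\label{eq:compat}
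a\text{ NW of }b\ \Longrightarrow\ a\prec b .
\end{equation}

We shall use the following remark twice. Suppose that in an occurrence of $2413$, no letter placed between the two middle letters has a value between the two outer letters. Then the word contains $2\text-41\text-3$, since two adjacent letters must jump over this range of values.

\subsection{The two obstructions}

\begin{Proposition}\label{prop:obstr}
If $\E(\sigma,A)$ is not an interval, then one of the following holds.
\begin{enumerate}
\item[(I)] There are positions $a<w<b<t$ with $a\prec b\prec w\prec t$ and $\sigma(w)<\sigma(a)<\sigma(t)<\sigma(b)$, and $\zeta$ contains $2\text-41\text-3$.
\item[(II)] There are positions $j<h<c<l<i$ with $h\prec j\prec c\prec i\prec l$, and positions $a,b$ with $a\prec c\prec b$ and $\sigma(a)<\sigma(l)<\sigma(c)<\sigma(h)<\sigma(b)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:smooth}, either there is a conflict or $(\sigma,A)$ is not separated.

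Given a conflict, Lemma~\ref{lem:paths}(iii) gives $a\prec c\prec b$. Take $(j,h)$ as in Lemma~\ref{lem:conflict}. By (i) of that lemma and \eqref{eq:compat}, we have $h\prec j\prec c$. By (ii), $h$ is then NW of $c$. So $j<h<c$ and $\sigma(c)<\sigma(h)<\sigma(b)$. The half-turn provides $(l,i)$, and (II) holds.

For the other case we need two observations.
\begin{enumerate}
\item If $w$ reaches $t$, $w\nearrow e$ and $\sigma(e)\le\sigma(t)$, then $w\prec e$.
\item If the lower path from $a$ to $b$ is free, $e\nearrow b$ and $\sigma(e)\ge\sigma(a)$, then $e\prec b$.
\end{enumerate}
In (1), the point $e$ is on the upper path or SE of one of its points, so \eqref{eq:compat} applies. Statement (2) is the half-turn of (1).

Let $(j,i)$ be a locked cover whose rectangle has no closed cell. Let $t$ be the highest point that $j$ reaches, and put $q=\sigma(t)$. By (1) we have $q<\sigma(i)$. So the cell $(j,q)$ is open, and there is an open triple $(a,b,q)$ with $a\le j<b$.

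By Lemma~\ref{lem:paths}(i) we may replace $b$ by the lowest high point to the right of $j$. Then $b$ is the only point of $\bx jb$ above level $q$. The upper path from $j$ to $b$ follows the upper path to $t$ as far as some point $w$, and then goes to $b$. Thus $w$ reaches $t$. Since $j$ does not reach $b$, the cover $(w,b)$ is locked.

Next replace $a$ by the highest low point of $\bx ab$. By Lemma~\ref{lem:paths}, the lower path from $a$ to $b$ is free. As $b\prec w$, observation (2) gives $\sigma(w)<\sigma(a)\le q$. So $w\ne t$, and
\[
a\prec b\prec w\prec t,\qquad \sigma(w)<\sigma(a)<\sigma(t)<\sigma(b).
\]
Because $(w,b)$ is a cover, we have $a<w<b<t$. Finally, let $e$ be a point with $\sigma(a)<\sigma(e)<\sigma(t)$. Either $e>w$, and then $w\prec e$ by (1), or $e<b$, and then $e\prec b$ by (2). By the remark above, $\zeta$ contains $2\text-41\text-3$, and (I) holds.
\end{proof}

The smallest instance of each obstruction gives a counterexample.

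\begin{Lemma}\label{lem:small}
Suppose that some consecutive values form in $\sigma$ one of these patterns:
\begin{itemize}
\item $2143$, the only locked cover among them being the letters $14$;
\item $14325$, the only locked covers among them being the letters $14$ and $25$.
\end{itemize}
Then $\E(\sigma,A)$ is not an interval.
\end{Lemma}

\begin{proof}
Permuting these values gives a parabolic coset, which is convex in the Bruhat order and isomorphic to $\mathfrak S_4$ or $\mathfrak S_5$. Its intersection with $\E(\sigma,A)$ is the set $\E$ of the pattern. By (B3), we may assume that $\sigma$ is the pattern itself.

In the first case $\E$ contains $4123$ and $2341$. Any permutation above both is above $2413$, and so is not in $\E$. In the second case all $\mu\in\E$ satisfy $\mu(1)\le3\le\mu(5)$, and $\E$ contains $34125$ and $14523$. An element of $\E$ above both would have $\mu(1)=3=\mu(5)$.
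\end{proof}

\subsection{The classifications}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(a)]
In case (II) of Proposition~\ref{prop:obstr}, we have $\sigma(j)<\sigma(h)$ and $\sigma(l)<\sigma(i)$ by \eqref{eq:compat}. The subwords of $\zeta$ given by $h,j,c,b$ and by $a,c,i,l$ then show that $\sigma(c)$ is critical. So the condition is sufficient.

Suppose that $\zeta$ contains $2\text-41\text-3$ in positions $a<p<p+1<t$, and take $v=s_p$. The only locked cover of $\sigma$ is $(p,p+1)$. Its rectangle is contained in $R(a,p+1)\cup R(p,t)$, but in neither of these two sets. So $\sigma\tau_{a,p+1}$ and $\sigma\tau_{pt}$ belong to $\E$ and have no common upper bound in $\E$.

Now suppose that $\zeta$ avoids $2\text-41\text-3$ and has a critical letter $c$. In the rest of this proof $c,h,j,l,m$ denote letters. Write $\zeta=L\,c\,R$, and let $k$ be the length of $L$. Let $h$ be the least letter of $L$ that exceeds $c$ and has a smaller letter after it in $L$. Let $l$ be the greatest letter of $R$ that is below $c$ and has a larger letter before it in $R$. Since $c$ is critical, both exist, some letter of $R$ exceeds $h$, and some letter of $L$ is below $l$.

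Let $m$ be the greatest letter of $L$ below $h$. We claim that $m$ comes after $h$. Otherwise $L$ has a subword $m\,h\,j$ with $j<m$. If $m>c$, this contradicts the choice of $h$. If $m<c$, then $m\,h\,j\,c$ is an occurrence of $2413$, and no letter of $L$ has a value between $m$ and $c$. This gives $2\text-41\text-3$, again a contradiction.

Split $L$ into the subwords $L_-$ and $L_+$ of letters $<h$ and $\ge h$. Split $R$ into the subwords $R_-$ and $R_+$ of letters $\le l$ and $>l$. Put
\[
\sigma=L_-\,L_+\,c\,R_-\,R_+,\qquad v=\zeta^{-1}\sigma .
\]
Every pair of letters whose order has changed is increasing in $\sigma$, so \eqref{eq:compat} holds.

The cell $(k+1,h-1)$ is open. Indeed, let $b>k+1$ be a position with $\sigma(b)>h$. The letters of $\bx{k+1}b$ belong to $cR_+$, and so are in the same order as in $\zeta$. Hence $\sigma\tau_{k+1,b}\in\E$.

The cell $(k,h-1)$ is closed. Otherwise there is an open triple $(a,b,h-1)$ with $a\le k<b$. The letter $\sigma(a)$ is in $L_-$, and the position $e$ of $h$ is the lowest high point. By Lemma~\ref{lem:paths}, $a$ reaches $e$. The point $w$ before $e$ on the upper path carries the greatest letter of $L_-$ from position $a$ onwards. This letter is $m$ or comes after $m$, so it comes after $h$ in $\zeta$. Then $(w,e)$ is locked, a contradiction.

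By the half-turn, $(k,l)$ is open and $(k+1,l)$ is closed. Suppose that $\E$ has a greatest element $\eta$. Then $d_\eta(k+1,h-1)>d_\eta(k,h-1)$, which forces $\eta(k+1)\ge h$. Also $d_\eta(k,l)>d_\eta(k+1,l)$, which forces $\eta(k+1)\le l$. This is impossible, since $l<h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(b)]
In case (I) the permutation $v$ contains $1324$, and in case (II) it contains $21354$. So the condition is sufficient.

Conversely, order the positions partially by the inversions of $v$: let $a$ be below $b$ if $a<b$ and $v(a)>v(b)$. Condition \eqref{eq:compat} says that $\sigma$ is a linear extension of this poset. Suppose that $v$ contains $1324$ or $21354$. By shortening the inversions of an occurrence, we may assume that they are covers of the poset. The positions of the occurrence then form a convex subset.

Any linear extension of a convex subset appears as a consecutive block in a linear extension of the poset: list first the other elements lying below the subset, then the subset, then the rest. So we can choose $\sigma$ with consecutive values on the occurrence, in the pattern $2143$ or $14325$ respectively. Lemma~\ref{lem:small} then applies, with $\zeta=\sigma v^{-1}$.
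\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(c)]
The positions are divided into blocks of sizes $n_1,\dots,n_r$. The word $\zeta$ is decreasing on each block, and a cover of $\sigma$ is locked if and only if it lies inside one block.

If $r\le2$, then $\zeta$ has at most one ascent, whereas (I) and (II) each require two. Next suppose that $n_2=\dots=n_r=1$, so that all inversions of $v$ lie in the first block. In case (I), $b$ lies in this block, and so does $a\prec b$. This contradicts $\sigma(a)<\sigma(b)$. In case (II), $i$ lies in this block, and so do $a\prec c\prec i$. This contradicts $\sigma(a)<\sigma(c)$. The case $n_1=\dots=n_{r-1}=1$ follows by the half-turn.

In all other cases $r\ge3$, and either an inner block has size at least $2$, or $n_1,n_r\ge2$. In the first case, put the letter $2$ in the first block, the letters $1,4$ in that inner block, and $3$ in the last block. In the second case, put $1,4$ in the first block, $3$ in the second block, and $2,5$ in the last block. Whatever the other letters of $\sigma$ are, Lemma~\ref{lem:small} shows that the product is not an interval sum.
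\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.
\bibitem{BFP} F. Brenti, S. Fomin and A. Postnikov, Mixed Bruhat operators and Yang--Baxter equations for Weyl groups, \emph{Internat. Math. Res. Notices} (1999), 419--441.
\bibitem{Br} M. Brion, Lectures on the geometry of flag varieties, in \emph{Topics in Cohomological Studies of Algebraic Varieties}, Birkh\"auser, 2005, 33--85.
\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem{De} V. Deodhar, On some geometric aspects of Bruhat orderings. I, \emph{Invent. Math.} 79 (1985), 499--511.
\bibitem{Dy} M. J. Dyer, Hecke algebras and shellings of Bruhat intervals, \emph{Compositio Math.} 89 (1993), 91--115.
\bibitem{FL} W. Fulton and A. Lascoux, A Pieri formula in the Grothendieck ring of a flag bundle, \emph{Duke Math. J.} 76 (1994), 711--729.
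\bibitem{Kn} A. Knutson, Frobenius splitting and M\"obius inversion, arXiv:0902.1930.
\bibitem{La} A. Lascoux, Anneau de Grothendieck de la vari\'et\'e de drapeaux, in \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990, 1--34.
\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Treillis et bases des groupes de Coxeter, \emph{Electron. J. Combin.} 3 (1996), no. 2, R27.
\bibitem{LP} C. Lenart and A. Postnikov, Affine Weyl groups in $K$-theory and representation theory, \emph{Int. Math. Res. Not.} (2007), rnm038.
\bibitem{LSh} C. Lenart and M. Shimozono, Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds, \emph{Amer. J. Math.} 136 (2014), 1175--1213.
\bibitem{LLS} Z. Lin, J. Liu and S. C. C. Sun, EL-shellability and Lusztig $K$-classes, arXiv:2612.42190.
\bibitem{Ma} M. Marietti, Bruhat intervals and parabolic cosets in arbitrary Coxeter groups, arXiv:2205.07733.
\bibitem{OR} S. Oh and E. Richmond, The parabolic coset structure of Bruhat intervals in Coxeter groups, arXiv:2204.11959.
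\bibitem{Po} V. Pons, Interval structure of the Pieri formula for Grothendieck polynomials, \emph{Internat. J. Algebra Comput.} 23 (2013), 123--146.
\end{thebibliography}

\end{document}
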